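\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Gradient systems with non-resonant energies]{Global bounded solutions for arbitrary reaction networks in bulk-interface gradient systems with non-resonant energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global existence, uniqueness and uniform $L^\infty$-bounds for thermodynamically consistent reaction-diffusion systems in which the chemical potentials of the species grow with pairwise different exponents. The dimension, the number of species, the reaction network, the polynomial order of the rates, the diffusion constants and the size of the data are arbitrary. Linear, slow and fast diffusion, Lipschitz domains and active interfaces are included. An example shows that two equal exponents can lead to blow-up. For ideal mass-action kinetics, the same method gives uniform upper and lower bounds for every weakly reversible network, once the stoichiometric coefficients of the species are multiplied by sufficiently separated factors. Exponential convergence to equilibrium follows under the usual balance conditions. The main tool is a nested comparison principle for systems.
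\end{abstract}

\maketitle

\section{Introduction}

Glitzky and Mielke \cite{GM,Mi} describe reaction, diffusion and bulk-interface exchange as the gradient flow of a free energy. For one scalar quantity on two bulk domains and an interface, Disser \cite{Di} proved that such models are globally well-posed, provided that the reaction terms preserve $L^\infty$-bounds. She points out that this proviso is restrictive, that such bounds are connected with the gradient structure, and that multicomponent systems are the next goal.

For several reacting species there is in general no maximum principle, and the free energy controls too little integrability to handle rates of high order. We show that for an open and dense set of growth exponents of the free energy, the gradient structure nevertheless implies $L^\infty$-bounds, whatever the network is.

\subsection{Model equations}

Two domains $\Omega_\pm\subset\R^d$, $d\ge2$, meet along an interface $\Gamma$. Each of $n$ species has a density $u_i=(u_{i,+},u_{i,-},u_{i,\Gamma})\ge0$ and a pressure $P_i=\phi_i(u_i)$. With outer normals $\mathrm n_\pm,\mathrm n_\Gamma$, the equations for $t>0$ are
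\begin{equation}\label{bulk}
\left\{\begin{aligned}
&\dot u_{i,\pm}-\Div(d_{i,\pm}\varkappa_\pm\nabla P_{i,\pm})=f_i(t,x,u_\pm)&&\text{in }\Omega_\pm,\\
&d_{i,\pm}\varkappa_\pm\nabla P_{i,\pm}\cdot\mathrm n_\pm
=m_{i,\pm}(P_{i,\Gamma}-P_{i,\pm})+m_{i,\Gamma}(P_{i,\mp}-P_{i,\pm})&&\text{on }\Gamma,\\
&\varkappa_\pm\nabla P_{i,\pm}\cdot\mathrm n_\pm=0&&\text{on }\partial\Omega_\pm\setminus\Gamma,
\end{aligned}\right.
\end{equation}
and
\begin{equation}\label{inter}
\left\{\begin{aligned}
&\dot u_{i,\Gamma}-\Div_\Gamma(d_{i,\Gamma}\varkappa_\Gamma\nabla_\Gamma P_{i,\Gamma})
-\textstyle\sum_\pm m_{i,\pm}(P_{i,\pm}-P_{i,\Gamma})=f_i(t,x,u_\Gamma)&&\text{in }\Gamma,\\
&\varkappa_\Gamma\nabla_\Gamma P_{i,\Gamma}\cdot\mathrm n_\Gamma=0&&\text{on }\partial\Gamma.
\end{aligned}\right.
\end{equation}
The species are coupled by finitely many reactions with stoichiometric vectors $\nu_k\in\R^n\setminus\{0\}$ and rates $R_k$. Given chemical potentials $\mu(u)=(\mu_1(u_1),\dots,\mu_n(u_n))$, thermodynamic consistency means that no reaction increases the free energy:
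\begin{equation}\label{sign}
f=\sum_k\nu_kR_k,\qquad R_k(t,x,u)\;\nu_k\cdot\mu(u)\le0\quad\text{for all $k$ and all }u\in(0,\infty)^n.
\end{equation}
The potentials are ideal at low density. At high density, $\mu_i(s)$ grows like $s^{p_i}$ and $\phi_i'(s)$ behaves like $s^{\rho_i-1}$. We call the system \emph{non-resonant} if the species can be numbered so that
\begin{equation}\label{NR}
p_1>\dots>p_n>0\qquad\text{and}\qquad \frac{\rho_1}{p_1}<\dots<\frac{\rho_n}{p_n}.
\end{equation}
The second condition follows from the first for linear diffusion, for any common exponent $\rho_i=\rho>0$, and for the Wasserstein gradient flow, where $\phi_i'(s)=s\mu_i'(s)$ and $\rho_i=p_i+1$. In these cases \eqref{NR} says only that the $p_i$ are distinct.

The main result, Theorem \ref{main}, states that every non-resonant system with rates of polynomial growth has unique global solutions, bounded uniformly in time.

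\subsection{Applications and earlier work}

\begin{itemize}
\item \emph{Non-ideal mixtures.} Let $\mu_i(s)=\log s+\sigma_i(s)$ with $\sigma_i(s)=b_i(1+s)^{p_i}$. To any reversible reactions $y_k\rightleftharpoons y_k'$ with complexes in $\mathbb N_0^n$, assign $\nu_k=y_k'-y_k$, constants $\kappa_k>0$ and
\begin{equation}\label{glauber}
R_k=\kappa_k\big(\vartheta_ku^{y_k}-(1-\vartheta_k)u^{y_k'}\big),\qquad
\vartheta_k=\big(1+e^{\nu_k\cdot\sigma(u)}\big)^{-1}.
\end{equation}
These rates satisfy \eqref{sign}, and they reduce to the mass-action law for $b=0$. Theorem \ref{main} applies whenever the $b_i$ are positive and the $p_i>0$ are distinct, however small they are.

For comparison, general entropy-dissipating networks are known to have renormalized solutions, see Fischer \cite{Fi}, and Hopf and Tang \cite{HT} for interface conditions. Global \emph{bounded} solutions are known for quadratic growth \cite{CGV,FMT,So}, under triangular or intermediate sum conditions \cite{HMP,MT1}, and for nearly equal or large diffusion constants \cite{CMT}. Dissipation of mass alone does not prevent blow-up \cite{PS}. A survey is given in \cite{Pi}.

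\item \emph{Slow and fast diffusion.} An example is $\phi_i(s)=s+s^{\rho_i}$ with distinct $\rho_i\ge2$ and its Wasserstein potential $\mu_i(s)=\log s+\frac{\rho_i}{\rho_i-1}s^{\rho_i-1}$. The boundedness results for porous medium systems in \cite{FFKT,FLT} assume dissipation of mass or of Boltzmann entropy, and they require the diffusion exponents to be large in terms of the reaction order. Under \eqref{sign} and \eqref{NR}, no such relation is needed.

\item \emph{Sorption and surface chemistry.} The rates depend on $x$, so different networks can act in $\Omega_+$, in $\Omega_-$ and on $\Gamma$. The multicomponent results in \cite{AB,BKMS,MT2} rely on a triangular structure of the reactions.

\item \emph{Ideal mass-action kinetics.} Take any weakly reversible network and multiply all stoichiometric coefficients of species $i$ by $\lambda_i$, where $\lambda_1\gg\dots\gg\lambda_n$. By Theorem \ref{ideal}, the resulting reaction-diffusion system is bounded and persistent for all diffusion constants and all rate coefficients that vary between positive bounds. Boundedness and persistence for weakly reversible ordinary differential equations with constant rates are the subject of the recent preprint \cite{OA}. With unequal diffusion, particular networks were treated in \cite{CJPT,DFT}.
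\end{itemize}

To our knowledge, Theorems \ref{main} and \ref{ideal} are new already for linear diffusion in one smooth domain. They do not settle the case of ideal mass-action kinetics with unrestricted stoichiometry.

\subsection{Method}

Let $M$ be the largest value of the potentials along a solution. Where $\mu(u)/M$ is close to a fixed vector $g$, condition \eqref{sign} gives $g\cdot f\le0$. So there are many linear Lyapunov functions, each valid in a small part of the state space. For ordinary differential equations, piecing together such local inequalities is the idea behind endotactic networks and toric differential inclusions \cite{Cr,CNP}. With diffusion this fails, because a maximum of subsolutions for different operators is not a subsolution.

We therefore glue the inequalities one species at a time. By \eqref{NR}, the species $1,\dots,i-1$ are smaller than species $i$ by a power of $M$ when their potentials are comparable. Their contribution can be rewritten as a small perturbation in the equation of species $i$. This is a nonlinear $L^\infty$-version of the duality argument of Hollis, Martin and Pierre \cite{HMP}. The gluing in the variable $u_i$ is then done by Kato's inequality for a single scalar equation.

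\subsection*{Outline}

Section \ref{s2} contains the assumptions and the estimates for scalar equations. The two existence theorems are stated and proved in Section \ref{s3}, and equilibration is shown in Section \ref{s4}. Section \ref{s5} describes the gradient structure and gives the example of blow-up at resonance.

\section{Basic assumptions and functional analytic framework}\label{s2}

\subsection{Assumptions on geometry and coefficients}

\begin{assumption}\label{A1}
The sets $\Omega_\pm$ are disjoint bounded Lipschitz domains. The interface $\Gamma\subset\partial\Omega_+\cap\partial\Omega_-$ is a compact connected $C^1$-hypersurface, either closed or with Lipschitz boundary. The matrices $\varkappa_\pm(x),\varkappa_\Gamma(x)$ are symmetric, measurable, bounded and uniformly elliptic, and $d_{i,\pm},d_{i,\Gamma}$ are positive constants. For each $i$, the functions $m_{i,+},m_{i,-},m_{i,\Gamma}\in L^\infty(\Gamma)$ are non-negative, and two of them have a positive lower bound.
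\end{assumption}

Let $X$ be the disjoint union of $\Omega_+$, $\Omega_-$ and $\Gamma$, with Lebesgue measure on $\Omega_\pm$ and surface measure on $\Gamma$. Put $Q_T=(0,T)\times X$ and
\[
V=H^1(\Omega_+)\times H^1(\Omega_-)\times H^1(\Gamma)\subset L^2(X).
\]
All statements and proofs also apply if $\Omega_-$ is omitted and $m_{i,+}$ has a positive lower bound, or if $X=\Omega_+$ is a single domain with no-flux conditions.

\begin{assumption}\label{A2}
\leavevmode
\begin{enumerate}
\item $\mu_i(s)=\log s+\sigma_i(s)$ with $\sigma_i\in C^1([0,\infty))$ and $\mu_i'>0$, and $s^{-p_i}\sigma_i(s)\to b_i>0$ as $s\to\infty$, where $p_i>0$.
\item $\phi_i\in C^1([0,\infty))$ with $\phi_i'>0$, and $s^{1-\rho_i}\phi_i'(s)$ has a finite positive limit as $s\to\infty$, where $\rho_i\in\R$.
\item The rates are measurable in $(t,x)$ and satisfy \eqref{sign}. For some $C>0$ and all $u,v\in[0,\infty)^n$,
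\[
|R_k(t,x,0)|\le C,\qquad |R_k(t,x,u)-R_k(t,x,v)|\le C(1+|u|+|v|)^C|u-v|.
\]
\end{enumerate}
\end{assumption}

For vectors indexed by species, $|\cdot|$ is the maximum norm. We write $\|\cdot\|_p$ for $L^p$-norms and $[s]_+=\max(s,0)$.

\subsection{Bilinear forms and elliptic operators}

For $v,\varphi\in V$ let
\begin{align*}
\mathfrak a_i(v,\varphi)&=\int_Xd_i\varkappa\nabla v\cdot\nabla\varphi+\mathfrak m_i(v,\varphi),\\
\mathfrak m_i(v,\varphi)&=\int_\Gamma m_{i,\Gamma}(v_+-v_-)(\varphi_+-\varphi_-)
+\sum_\pm m_{i,\pm}(v_\pm-v_\Gamma)(\varphi_\pm-\varphi_\Gamma).
\end{align*}
These are symmetric Dirichlet forms on $L^2(X)$. We denote by $\A_i$ both the induced map $V\to V'$ and the self-adjoint operator in $L^2(X)$. Then \eqref{bulk}--\eqref{inter} reads
\begin{equation}\label{ACP}
\dot u_i+\A_i\phi_i(u_i)=f_i(t,x,u),\qquad u_i(0)=u_i^0,\qquad i=1,\dots,n.
\end{equation}
Below, $\A$ stands for any of the $\A_i$ and $\mathfrak a$ for its form. The kernel of $\A$ consists of the constants on $X$. Since $V\subset L^2(X)$ is compact, the bulk-interface Poincar\'e inequality
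\begin{equation}\label{poinc}
\|v-\bar v\|_2^2\le C\mathfrak a(v,v),\qquad \bar v=\frac1{|X|}\int_Xv,
\end{equation}
holds, cf.\ \cite[Section 4]{Di}. Moreover, $V\subset L^{2D/(D-2)}(X)$ with $D=\max(d,3)$.

\begin{lemma}\label{ell}
\leavevmode
\begin{enumerate}
\item If $q\in L^\infty(X)$ and $\bar q=0$, then $q=\A Z$ for some $Z\in V$ with $\|Z\|_\infty\le C\|q\|_\infty$.
\item If $Z\in V\cap L^\infty(X)$, then $\A_iZ=\A_jZ'$ for some $Z'\in V$ with $\|Z'\|_\infty\le C\|Z\|_\infty$. The map $Z\mapsto Z'$ is linear and bounded on $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F\in V'$ satisfy $F(1)=0$ and
\[
|F(\varphi)|\le\|\varphi\|_{L^1(X)}+\|\varphi_+\|_{L^1(\Gamma)}+\|\varphi_-\|_{L^1(\Gamma)}.
\]
By \eqref{poinc}, the equation $\A W=F$ has a solution with $\bar W=0$ and $\|W\|_V\le C$. Functions in $V$ and their traces lie in $L^s$ for some $s>2$. Let $\omega(k)$ be the sum of the measures of the sets on which $W$ and its two traces exceed $k$. Testing with $[W-k]_+$ gives
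\[
(k'-k)^s\omega(k')\le C\omega(k)^{s-1}\qquad\text{for }k'>k\ge C.
\]
Stampacchia's iteration, applied to $W$ and $-W$, yields $\|W\|_\infty\le C$. This proves (1). For (2), note that $d_i/d_j$ is constant on each part of $X$. Take $Z'=(d_i/d_j)Z+W$, where $\A_jW=\mathfrak m_i(Z,\cdot)-\mathfrak m_j((d_i/d_j)Z,\cdot)$ and $\bar W=0$.
\end{proof}

\subsection{Maximal parabolic regularity and scalar equations}

The semigroup $S(t)=e^{-t\A}$ is symmetric, positive and contractive on every $L^p(X)$. We use three standard facts for $2\le p<\infty$. First, $\|\A S(t)\|_{p\to p}\le C_p/t$ \cite{St}. Second, the Sobolev embedding gives $\|S(t)\|_{p\to\infty}\le Ct^{-D/(2p)}$ for $t\le1$ \cite[Section 2.4]{Da}. Third, the operator
\[
\mathcal KG(t)=\A\int_0^tS(t-s)G(s)\,ds
\]
is bounded on $L^p(Q_T)$, uniformly in $T$ \cite{La}. Let $\|G\|_{p,*}$ be the supremum of $\|G\|_{L^p(I\times X)}$ over all intervals $I\subset(0,T)$ of length at most one.

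\begin{lemma}\label{semi}
For $\varepsilon>0$ and $2\le p<\infty$, with constants independent of $T$,
\[
\|\A S(t)\|_{\infty\to\infty}\le C_\varepsilon t^{-1-\varepsilon}\quad(t>0),\qquad
\|\mathcal KG\|_{p,*}\le C_p\|G\|_{p,*}.
\]
\end{lemma}

\begin{proof}
By \eqref{poinc}, $\|\A S(t)\|_{2\to\infty}$ decays exponentially for $t\ge1$. For $t\le1$, write $\A S(t)=S(t/2)\A S(t/2)$ and use the first two facts with a large $p$. This gives the first estimate. For the second, on $I=(t_0,t_0+1)$, split $G$ at time $t_0-1$. Apply the third fact to the later part and the exponential decay to the earlier part.
\end{proof}

A \emph{strong solution} of $\dot w+\A\psi(w)=h$ on $Q_T$ is a function $w\in L^\infty(Q_T)\cap H^1(0,T;L^2(X))$ with $\psi(w)\in L^2(0,T;\dom\A)$ that satisfies the equation almost everywhere. It is \emph{global} if this holds for all $T$. Inequalities in $V'$ are tested with non-negative elements of $V$.

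\begin{lemma}\label{scalar}
Let $\psi\in C^1(\R)$ with $\psi'$ between two positive constants, and let $h\in L^\infty(Q_T)$.
\begin{enumerate}
\item For $w^0\in V\cap L^\infty(X)$ there is a unique strong solution with $w(0)=w^0$, and $\|w(t)\|_\infty\le\|w^0\|_\infty+t\|h\|_\infty$.
\item If $v$ is a strong solution with right-hand side $\tilde h$, then for almost all $t$,
\begin{equation}\label{kato}
\partial_t[w-v]_++\A[\psi(w)-\psi(v)]_+\le\one_{\{w>v\}}(h-\tilde h)\quad\text{in }V'.
\end{equation}
For this it suffices that $\psi$ is strictly increasing.
\item For $2\le p<\infty$ and $0<t-s\le1$,
\begin{equation}\label{smooth}
\|w(t)\|_\infty\le C(t-s)^{-D/(2p)}\|w(s)\|_p+(t-s)\|h\|_\infty,
\end{equation}
where $C$ depends on $\psi$ only through the bounds for $\psi'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\zeta\in\dom\A$, positivity of $S(t)$ gives
\[
[\zeta]_+-S(t)[\zeta]_+\le\one_{\{\zeta>0\}}(\zeta-S(t)\zeta).
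\]
Dividing by $t$ and letting $t\to0$, we get Kato's inequality $\A[\zeta]_+\le\one_{\{\zeta>0\}}\A\zeta$ in $V'$. With $\zeta=\psi(w)-\psi(v)$, this proves (2).

Existence in (1) is standard. Implicit time discretization, tested with the increments of $\psi(w)$, bounds $\dot w$ in $L^2(Q_T)$ and $\psi(w)$ in $L^\infty(0,T;V)$, and one passes to the limit by compactness. Testing \eqref{kato} with $1$ gives $L^1$-contraction and comparison, hence uniqueness and the $L^\infty$-bound.

For (3), write $\mathfrak a(\psi(w),\cdot)=\mathfrak a^t(w,\cdot)$. Here $\mathfrak a^t$ arises from $\mathfrak a$ by multiplying $\varkappa$ by $\psi'(w(t))$ and the transmission coefficients by difference quotients of $\psi$. These symmetric Dirichlet forms are uniformly comparable to $\mathfrak a$, and their evolution family is contractive on $L^1$ and $L^\infty$. Nash's argument \cite[Section 2.4]{Da}, applied to this family and its adjoint, bounds its $L^1\to L^\infty$ norm by $C(t-s)^{-D/2}$. Interpolation and Duhamel's formula give \eqref{smooth}.
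\end{proof}

\section{Global existence and uniqueness}\label{s3}

Assumption \ref{A1} holds from now on. Initial data belong to $(V\cap L^\infty(X))^n$, and solutions are understood to be non-negative.

\begin{thm}\label{main}
Let Assumption \ref{A2} and the non-resonance condition \eqref{NR} hold. For every $u^0\ge0$, problem \eqref{ACP} has a unique global strong solution. For every $L>0$ there is $C_L<\infty$ such that
\[
\|u^0\|_\infty\le L\quad\Longrightarrow\quad\sup_{t\ge0}\|u(t)\|_\infty\le C_L.
\]
\end{thm}

For the second theorem, consider finitely many reactions $y_k\to y_k'$ with complexes in $\mathbb N_0^n$. The network is \emph{weakly reversible} if each reaction belongs to a directed cycle. For $\lambda\in\mathbb N^n$ put $\lambda y=(\lambda_1y_1,\dots,\lambda_ny_n)$. The mass-action law for the reactions $\lambda y_k\to\lambda y_k'$ is
\begin{equation}\label{MA}
f(t,x,u)=\sum_k\kappa_k(t,x)\,u^{\lambda y_k}(\lambda y_k'-\lambda y_k).
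\end{equation}

\begin{thm}\label{ideal}
For every weakly reversible network there is $\Lambda>1$, depending only on the network, with the following property. Let $\lambda_i\ge\Lambda\lambda_{i+1}$ for $i<n$. Let $f$ be given by \eqref{MA}, with measurable $\kappa_k$ between two positive constants, and let $\phi_i(s)=s^\rho$ for some $\rho>0$. If $L^{-1}\le u_i^0\le L$ for all $i$, then \eqref{ACP} has a unique global strong solution, and
\[
C_L^{-1}\le u_i(t)\le C_L\qquad\text{for all $i$ and }t\ge0.
\]
\end{thm}

Both theorems are proved together, in four steps:
\begin{enumerate}
\item local solutions,
\item sources that are small in a weak sense,
\item a nested comparison principle,
\item $L^\infty$-bounds and proof of the theorems.
\end{enumerate}

\subsection*{(1) Local solutions}

\begin{lemma}\label{local}
In both settings there is a unique maximal strong solution on an interval $[0,T_{\max})$. It is unbounded if $T_{\max}<\infty$. If $u^0$ has a positive lower bound, then so does $u$ on $Q_T$ for each $T<T_{\max}$.
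\end{lemma}

\begin{proof}
We have $f_i\ge0$ when $u_i=0$. This is clear for \eqref{MA}. Under \eqref{sign}, let $u_i\to0$ with the other components fixed and positive. Since $\mu_i\to-\infty$, we get $\nu_{k,i}R_k\ge0$ in the limit, and by continuity on the whole face $\{u_i=0\}$.

Compose $f$ with the projection onto $[0,B]^n$, where $B>\|u^0\|_\infty$. The new function is bounded and Lipschitz, and $f_i\ge-C_B[u_i]_+$. Given $T$, extend $\phi_i$ affinely outside $[e^{-C_BT}\operatorname{ess\,inf}u_i^0,B]$. By Lemma \ref{scalar} and Picard iteration in $C([0,T];L^1(X))$, the modified system has a unique strong solution, which depends continuously on $u^0$ in $L^1$. By \eqref{kato} and Lemma \ref{scalar}(1),
\[
e^{-C_Bt}\operatorname{ess\,inf}u_i^0\le u_i(t)\le\|u^0\|_\infty+C_Bt.
\]
Thus the modified and the original system are equivalent as long as $|u|\le B$, and this holds for a positive time. Let $B\to\infty$.
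\end{proof}

\subsection*{(2) Sources that are small in a weak sense}

In this step and the next, $M$ runs through a sequence tending to infinity. All functions, and the time $T$, may depend on $M$, while the operators $\A_i$ are fixed. Assertions are meant for all sufficiently large $M$, and pointwise relations hold almost everywhere in $Q_T$. Constants, including those in $O(\cdot)$, do not depend on $M$. No bound on $T$ is assumed.

\begin{definition}
Let $\alpha,\beta\in\R$. We write $q\in\mathcal D(\alpha,\beta)$ if $\|q\|_{L^\infty(Q_T)}$ is bounded by a power of $M$ and
\begin{equation}\label{class}
q\ge\dot Y+\A Z\quad\text{in }V',\qquad Y(0)=0,\qquad\|Y\|_\infty=O(M^\alpha),\qquad\|Z\|_\infty=O(M^\beta),
\end{equation}
for some $Y\in H^1(0,T;L^2(X))$ and $Z\in L^2(0,T;V)$. If this is possible with $q=\dot Y+\A Z$, we write $q\in\mathcal E(\alpha,\beta)$.
\end{definition}

By Lemma \ref{ell}(2), neither class depends on which $\A_i$ is used. The class $\mathcal E(\alpha,\beta)$ is a vector space.

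\begin{lemma}\label{exact}
If $q\in\mathcal D(\alpha,\beta)$ and $\varepsilon>0$, there is $h\in\mathcal E(\alpha+\varepsilon,\beta+\varepsilon)$ with $h\le q$.
\end{lemma}

\begin{proof}
Let $a=M^{\beta-\alpha}$ and solve the penalized problem
\begin{equation}\label{pen}
\dot E+a\A E=h:=q-\|q\|_\infty M^{-\alpha}[E]_+,\qquad E(0)=0.
\end{equation}
The constant $M^\alpha$ is a supersolution. So $E\le M^\alpha$, $h\le q$ and $\|h\|_\infty\le2\|q\|_\infty$.

To bound $E$ from below, take $Y,Z$ from \eqref{class} and $0<\tau\le1$, and put
\[
W(t)=S(\tau)Y(t)+\int_0^tS(a(t-s))\Big(\A S(\tau)(Z-aY)+q-S(\tau)q\Big)(s)\,ds.
\]
Then $W(0)=0$ and
\[
\dot W+a\A W=q-S(\tau)(q-\dot Y-\A Z)\le q.
\]
For $0<\varepsilon'<1$, Lemma \ref{semi} gives
\[
\int_0^\infty\|\A S(s+\tau)\|_{\infty\to\infty}\,ds\le C\tau^{-\varepsilon'},\qquad
\int_0^\infty\|S(s)-S(s+\tau)\|_{\infty\to\infty}\,ds\le C\tau^{1-\varepsilon'}.
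\]
Here the second integrand is at most $\min(2,C\tau s^{-1-\varepsilon'})$. Hence
\[
\|W\|_\infty\le C\tau^{-\varepsilon'}\big(M^\alpha+\tau\|q\|_\infty/a\big).
\]
Choose $\tau=M^{-B}$ with $B$ so large that $\tau\|q\|_\infty/a\le M^\alpha$, and then $\varepsilon'\le\varepsilon/B$. This gives $\|W\|_\infty=O(M^{\alpha+\varepsilon})$. The non-positive function $W-\|W\|_\infty$ is a subsolution of \eqref{pen}, so $E\ge-2\|W\|_\infty$. Thus $h=\dot E+\A(aE)$ has the required form.
\end{proof}

Such a source hardly moves the solution of any of the scalar equations away from a constant.

\begin{lemma}\label{transfer}
Let $h\in\mathcal E(\alpha,\beta)$ and $K,\varepsilon>0$. There is $\delta>0$ with the following property. Let $c\in\R$, $a\ge M^{-K}$ and $\psi\in C^1(\R)$ with $|\psi'-a|\le\delta a$. Then the solution of $\dot v+\A\psi(v)=h$, $v(0)=c$, satisfies
\[
\|v-c\|_\infty\le CM^\varepsilon\big(M^\alpha+M^\beta/a\big).
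\]
\end{lemma}

\begin{proof}
We may assume that $c=0$ and $\psi(0)=0$. Put $\eta=M^\alpha+M^\beta/a$. Use $at$ as the time variable and replace $\psi,h,Z$ by $\psi/a,h/a,Z/a$. Then
\[
|\psi'-1|\le\delta,\qquad h=\dot Y+\A Z,\qquad\|Y\|_\infty+\|Z\|_\infty\le C\eta.
\]
Fix $B>0$ such that $\tau=M^{-B}$ satisfies $\tau\|h\|_\infty\le\eta$. This choice depends only on $K$, $\alpha$ and the original $h$. Then fix $p\ge2$ with $B(D/2+1)/p\le\varepsilon$.

The equation can be written as
\[
v-Y=\mathcal K\big(Z-Y-(\psi(v)-v)\big).
\]
Lemma \ref{semi} gives $\|v\|_{p,*}\le C\eta+C_p\delta\|v\|_{p,*}$. With $\delta=\frac12\min(1,C_p^{-1})$ we obtain $\|v\|_{p,*}\le C\eta$.

For $t\le\tau$, we have $\|v(t)\|_\infty\le\eta$ by Lemma \ref{scalar}(1). For $t>\tau$, choose $s\in(t-\tau,t-\tau/2)$ with $\|v(s)\|_p\le C\tau^{-1/p}\eta$. By \eqref{smooth},
\[
\|v(t)\|_\infty\le C\tau^{-(D/2+1)/p}\eta+\eta\le CM^\varepsilon\eta.\qedhere
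\]
\end{proof}

\subsection*{(3) A nested comparison principle}

Consider $N$ strong solutions of scalar equations
\[
\dot w_e+\A_{i(e)}\psi_e(w_e)=F_e\quad\text{in }Q_T,\qquad e=1,\dots,N.
\]
Here $w_e$ takes values in an interval $I_e$, on which $\psi_e$ is $C^1$ and strictly increasing. Let $\xi_e\colon I_e\to\R$ be non-decreasing, and suppose that
\[
z_e:=\xi_e(w_e)\in[0,1].
\]
In the applications, $z$ is the vector of normalized potentials.

\begin{prop}\label{nested}
For every function $r\colon[0,1]^N\to(0,\frac12]$ there is $\theta_*\in(0,1)$, depending only on $r$, with the following property. Suppose that there are numbers $K,\varepsilon_0>0$, $\alpha_0<\dots<\alpha_N$ and $\beta_0<\dots<\beta_N$ such that:
\begin{enumerate}
\item[(H1)] $\|F\|_\infty\le M^K$.
\item[(H2)] For each fixed $g\in[0,1]^N$ there is $q\in\mathcal D(\alpha_0,\beta_0)$ with
\[
q+g\cdot F\le0\quad\text{on }\{|z-g|<r(g)\}.
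\]
\item[(H3)] For each fixed $e$, $\theta\in[\theta_*,1]$ and $\delta>0$ there are $a\ge M^{-K}$ and an interval $[c-\ell,c+\ell]\subset I_e$ on which $|\xi_e-\theta|\le\delta$ and $|\psi_e'-a|\le\delta a$. They satisfy $w_e(0)\le c$ and
\begin{align}
\ell&\ge M^{\alpha_{e-1}+\varepsilon_0},&a\ell&\ge M^{\beta_{e-1}+\varepsilon_0},\label{wide}\\
w_e-(c-\ell)&\le M^{\alpha_e},&\psi_e(w_e)-\psi_e(c-\ell)&\le M^{\beta_e}.\label{size}
\end{align}
\end{enumerate}
Then $z_e\le\frac12$ in $Q_T$ for all $e$ and all sufficiently large $M$.
\end{prop}

In (H2) and (H3), how large $M$ has to be may depend on the fixed quantities.

\begin{proof}
\emph{Partitions.} We define positive functions $r_e$ on $[0,1]^{N-e}$ recursively, starting from $r_0=r$. Let $1\le e\le N$ and $g\in[0,1]^{N-e}$. There are points and tags
\[
0=\theta_0<\theta_1<\dots<\theta_{J+1}=1,\qquad0=\gamma_0<\gamma_1<\dots<\gamma_J\le1
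\]
with $J\ge1$ such that
\begin{equation}\label{fine}
|\theta-\gamma_j|<r_{e-1}(\gamma_j,g)\qquad\text{for all }\theta\in[\theta_j,\theta_{j+1}].
\end{equation}
Indeed, take $\theta_1=\frac12r_{e-1}(0,g)$. By Cousin's lemma, which follows by bisection, $[\theta_1,1]$ has a finite partition satisfying \eqref{fine} in which each interval contains its tag. Merge neighbouring intervals with the same tag. Now set
\[
r_e(g)=\min_{0\le j\le J}r_{e-1}(\gamma_j,g).
\]
In particular, $r_e(0)\le r_{e-1}(0)\le\frac12$. This nested choice is familiar from the proof of Fubini's theorem for gauge integrals.

Call the pairs $(e,0)$, $1\le e\le N$, \emph{relevant}. If $(e,g)$ is relevant and $e\ge1$, call all pairs $(e-1,(\gamma_j,g))$ relevant too. There are finitely many relevant pairs. Let $\theta_*$ be the smallest of the numbers $\theta_1$ belonging to those with $e\ge1$. It depends only on $r$.

\medskip
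\emph{Elimination of components.} Write $z^{>e}=(z_{e+1},\dots,z_N)$, and likewise for $F$. We claim that for each relevant pair $(e,g)$ there is $q\in\mathcal D(\alpha_e,\beta_e)$ with
\begin{equation}\label{claim}
q+g\cdot F^{>e}\le0\quad\text{on }\{|z^{>e}-g|<r_e(g)\}.
\end{equation}
For $e=N$, this set is understood to be $Q_T$.

For $e=0$ the claim is (H2). Let $e\ge1$ and $\A=\A_{i(e)}$. Fix $\varepsilon>0$ smaller than $\varepsilon_0/3$, $\alpha_e-\alpha_{e-1}$ and $\beta_e-\beta_{e-1}$. By induction and Lemma \ref{exact}, there are $h_0,\dots,h_J\in\mathcal E(\alpha_{e-1}+\varepsilon,\beta_{e-1}+\varepsilon)$ with
\begin{equation}\label{pieces}
h_j+\gamma_jF_e+g\cdot F^{>e}\le0\quad\text{on }\{|z_e-\gamma_j|<r_{e-1}(\gamma_j,g),\ |z^{>e}-g|<r_e(g)\}.
\end{equation}
For $1\le j\le J$, put $\Delta_j=\gamma_j-\gamma_{j-1}>0$. Choose $\delta>0$ so small that
\begin{itemize}
\item Lemma \ref{transfer} applies to each source $(h_{j-1}-h_j)/\Delta_j$,
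\item $2\delta<\theta_{j+1}-\theta_j$ for all $j$,
\item \eqref{fine} remains true on $[\theta_j-\delta,\theta_{j+1}+\delta]$.
\end{itemize}
Let $c_j,\ell_j,a_j$ be given by (H3) for $\theta_j$ and $\delta$. Extend $\psi_e$ from $[c_j-\ell_j,c_j+\ell_j]$ affinely to $\psi_{e,j}\in C^1(\R)$, and solve
\begin{equation}\label{barrier}
\dot v_j+\A\psi_{e,j}(v_j)=\frac{h_{j-1}-h_j}{\Delta_j},\qquad v_j(0)=c_j.
\end{equation}
By Lemma \ref{transfer} and \eqref{wide},
\[
\|v_j-c_j\|_\infty\le CM^{2\varepsilon}\big(M^{\alpha_{e-1}}+M^{\beta_{e-1}}/a_j\big)\le CM^{2\varepsilon-\varepsilon_0}\ell_j\le\ell_j.
\]
So \eqref{barrier} holds with $\psi_e$ in place of $\psi_{e,j}$, and $|\xi_e(v_j)-\theta_j|\le\delta$. Since $\xi_e$ is non-decreasing, $v_1<\dots<v_J$. Hence the sets
\[
G_0=Q_T,\qquad G_j=\{w_e>v_j\}\quad(1\le j\le J),\qquad G_{J+1}=\emptyset
\]
decrease in $j$. For $0\le j\le J$ we have $\theta_j-\delta\le z_e\le\theta_{j+1}+\delta$ on $G_j\setminus G_{j+1}$, and therefore
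\begin{equation}\label{cell}
|z_e-\gamma_j|<r_{e-1}(\gamma_j,g)\quad\text{on }G_j\setminus G_{j+1}.
\end{equation}
Define
\[
q=\sum_{j=0}^J\one_{G_j\setminus G_{j+1}}(h_j+\gamma_jF_e)
=h_0+\sum_{j=1}^J\one_{G_j}\big(\Delta_jF_e+h_j-h_{j-1}\big).
\]
It is bounded by a power of $M$. The first expression, \eqref{pieces} and \eqref{cell} give \eqref{claim}. The second expression and \eqref{kato}, applied to $w_e$ and $v_j$, give
\begin{equation}\label{glue}
q\ge h_0+\sum_{j=1}^J\Delta_j\Big(\partial_t[w_e-v_j]_++\A[\psi_e(w_e)-\psi_e(v_j)]_+\Big).
\end{equation}
The functions $[w_e-v_j]_+$ vanish at $t=0$. By \eqref{size} and the choice of $\varepsilon$, it follows that $q\in\mathcal D(\alpha_e,\beta_e)$. This proves the claim.

\medskip
\emph{Conclusion.} We show that $z_e<r_{e-1}(0)$ in $Q_T$, by descending induction from $e=N$. Assume this for all indices larger than $e$. Since $r_e(0)$ is non-increasing in $e$, the set in \eqref{claim} for $g=0$ is all of $Q_T$.

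Repeat the construction for the pair $(e,0)$. Because $\gamma_0=0$ and $g=0$, we may take $h_0=0$ in \eqref{pieces}. Now $q\le0$ in $Q_T$, and testing \eqref{glue} with $1$ yields
\[
\frac d{dt}\sum_{j=1}^J\Delta_j\int_X[w_e-v_j]_+\le0.
\]
The sum vanishes initially, so $G_1$ is a null set. By \eqref{cell} with $j=0$, we get $z_e<r_{e-1}(0)\le\frac12$ in $Q_T$.
\end{proof}

\subsection*{(4) $L^\infty$-bounds and proof of the theorems}

Given a finite set $\mathcal N\subset\R^N$, choose $r(g)\in(0,\frac12]$ so small that
\begin{equation}\label{gauge}
|\nu\cdot(z-g)|\le\tfrac12|\nu\cdot g|\qquad\text{if }|z-g|<r(g),\quad\nu\in\mathcal N,\quad\nu\cdot g\ne0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
First consider data with $\|u^0\|_\infty\le L$ that have a positive lower bound. Let $E_i'=\mu_i$ and $\mathcal F(u)=\sum_i\int_XE_i(u_i)$. Since $\phi_i$ and $\mu_i$ are increasing, \eqref{sign} gives
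\begin{equation}\label{energy}
\frac d{dt}\mathcal F(u)=-\sum_i\mathfrak a_i\big(\phi_i(u_i),\mu_i(u_i)\big)+\int_X\mu(u)\cdot f\le0.
\end{equation}
The $E_i$ are superlinear, so $\|u(t)\|_1\le C(L)$.

Suppose that these solutions have no common $L^\infty$-bound. Then there is a sequence of them, with times $T<T_{\max}$, along which
\[
M:=\max_i\|b_iu_i^{p_i}\|_{L^\infty(Q_T)}\to\infty.
\]
We apply Proposition \ref{nested} with $N=n$, $w=u$, $\psi_i=\phi_i$, $F=f(t,x,u)$ and $\xi_i(s)=b_is^{p_i}/M$. The set $\mathcal N$ consists of the $\nu_k$ and the coordinate vectors. Condition (H1) follows from the polynomial growth of the rates.

For (H3), take $c=(\theta M/b_i)^{1/p_i}$, $a=\phi_i'(c)$ and $\ell=\delta'c$, with $\delta'>0$ small in terms of $\delta$. The conditions on $\xi_i$, $\phi_i'$ and $u_i(0)$ hold for large $M$. Moreover, $\ell$ is comparable to $M^{1/p_i}$ and $a\ell$ to $M^{\rho_i/p_i}$. Since $u_i\le Cc$, the left-hand sides of \eqref{size} are at most $C\ell$ and $Ca\ell$. By \eqref{NR}, we can choose $3\varepsilon_0$ smaller than all gaps in the increasing sequences $(1/p_i)$ and $(\rho_i/p_i)$. Then (H3) holds with a large $K$ and
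\[
\alpha_i=\frac1{p_i}+\varepsilon_0,\quad\beta_i=\frac{\rho_i}{p_i}+\varepsilon_0\quad(i\ge1),\qquad
\alpha_0=\frac1{p_1}-2\varepsilon_0,\quad\beta_0=\frac{\rho_1}{p_1}-2\varepsilon_0.
\]

For (H2) with $g=0$, take $q=0$. Let $g\ne0$ and $U=\{|z-g|<r(g)\}$. Put $\tilde u_i=\max(u_i,M^{-B})$. By the Lipschitz bound on the rates, we can fix $B>0$ so large that
\[
|g\cdot f(t,x,u)-g\cdot f(t,x,\tilde u)|\le M^{\beta_0}.
\]
We have $\log\tilde u_i=O(\log M)$, so $\mu(\tilde u)/M-z\to0$ uniformly in $Q_T$. By \eqref{gauge}, on $U$ the number $\nu_k\cdot\mu(\tilde u)$ has the strict sign of $\nu_k\cdot g$ whenever $\nu_k\cdot g\ne0$. Now \eqref{sign} gives $(g\cdot\nu_k)R_k(t,x,\tilde u)\le0$ on $U$ for every $k$. Hence
\[
g\cdot F\le M^{\beta_0}\quad\text{on }U.
\]
If $g_i>0$, then $z_i\ge g_i/2$ on $U$, so $u_i\to\infty$ uniformly on $U$. By the $L^1$-bound, the time slices of $U$ satisfy $|U_t|\le|X|/2$. The function
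\[
q=M^{\beta_0}\Big(\frac{|U_t|}{|X\setminus U_t|}\one_{Q_T\setminus U}-\one_U\Big)
\]
has spatial mean zero and is bounded by $M^{\beta_0}$. By Lemma \ref{ell}(1), it belongs to $\mathcal E(\alpha_0,\beta_0)$. This proves (H2).

Proposition \ref{nested} yields $z_i\le\frac12$ for all $i$, which contradicts the definition of $M$. So the common bound exists, and $T_{\max}=\infty$ by Lemma \ref{local}. For general $u^0\ge0$, apply this to $u_i^0+\varepsilon$ and let $\varepsilon\to0$. The bound passes to the limit by the $L^1$-continuity in the proof of Lemma \ref{local}, with a truncation level above the common bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ideal}]
Large and small values of a density are treated as two different components. Let $N=2n$ and $w_i^\pm=\pm u_i/\lambda_i$, in the order
\[
w_n^-,\dots,w_1^-,w_1^+,\dots,w_n^+.
\]
For $g=(g^-,g^+)\in\R^{2n}$ write $\hat g=g^+-g^-\in\R^n$. Let $\mathcal N$ represent the linear forms $g\mapsto(y-y')\cdot\hat g$, where $y,y'$ are any two complexes of the given network. This determines $r$ and $\theta_*$. We set $\Lambda=2/\theta_*$.

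By Lemma \ref{local}, if the assertion fails, there is a sequence of solutions and times $T<T_{\max}$ with
\[
\log M:=\max_i\|\lambda_i\log u_i\|_{L^\infty(Q_T)}\to\infty.
\]
Put
\[
\psi_i^\pm(w)=\pm\frac{|\lambda_iw|^\rho}{\lambda_i},\qquad F_i^\pm=\pm\frac{f_i}{\lambda_i},\qquad
z_i^\pm=\frac{[\pm\lambda_i\log u_i]_+}{\log M}.
\]
Then $z_i^\pm\in[0,1]$ is a non-decreasing function of $w_i^\pm$, and (H1) holds.

For (H3), take $c=\pm M^{\pm\theta/\lambda_i}/\lambda_i$, $\ell=\delta'|c|$ and $a=(\psi_i^\pm)'(c)$. Assign to the $e$-th component the interval
\[
[s_e,t_e]=\Big[-\frac1{\lambda_i},-\frac{\theta_*}{\lambda_i}\Big]\ \text{ for }w_i^-,\qquad
[s_e,t_e]=\Big[\frac{\theta_*}{\lambda_i},\frac1{\lambda_i}\Big]\ \text{ for }w_i^+.
\]
Up to constant factors, the left-hand sides of \eqref{wide} are at least $M^{s_e}$ and $M^{\rho s_e}$, and those of \eqref{size} are at most $M^{t_e}$ and $M^{\rho t_e}$. The choice of $\Lambda$ gives $t_{e-1}<s_e$. Let $3\varepsilon_1>0$ be smaller than all these gaps. Then (H3) holds with $\alpha_0=s_1-2\varepsilon_1$, $\alpha_e=t_e+\varepsilon_1$, $\beta_e=\rho\alpha_e$ and $\varepsilon_0=\min(1,\rho)\varepsilon_1$.

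It remains to check (H2). Since $u^{\lambda y}=M^{y\cdot\hat z}$,
\[
g\cdot F=\sum_k\kappa_kM^{y_k\cdot\hat z}\;\hat g\cdot(y_k'-y_k).
\]
Suppose that the $k$-th term is positive. On a directed path from $y_k'$ back to $y_k$, let $y_j\to y_j'$ be the first reaction that strictly decreases $\hat g\cdot y$. Its term is negative, and $\hat g\cdot y_j\ge\hat g\cdot y_k'>\hat g\cdot y_k$. On $\{|z-g|<r(g)\}$, condition \eqref{gauge} gives
\[
(y_j-y_k)\cdot\hat z\ge\tfrac12(y_j-y_k)\cdot\hat g>0.
\]
So every positive term is smaller than the modulus of some negative term by a fixed power of $M$. Thus (H2) holds with $q=0$. Proposition \ref{nested} again contradicts the definition of $M$.
\end{proof}

\section{Exponential decay to equilibrium and stability}\label{s4}

Once the uniform bounds are known, equilibration follows by the entropy method, cf.\ \cite{DFT}. Let $\Sigma$ be the span of the stoichiometric vectors. The spatial mean $\bar u(t)$ stays in $\mathcal C=(\bar u^0+\Sigma)\cap[0,\infty)^n$.

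\begin{thm}\label{decay}
Let $u^0$ have a positive lower bound, and assume one of the following.
\begin{enumerate}
\item[(a)] The hypotheses of Theorem \ref{main} hold, with $\nu_k=y_k'-y_k$ and $y_k,y_k'\in\mathbb N_0^n$. Put $B_k=e^{y_k\cdot\mu}-e^{y_k'\cdot\mu}$, extended continuously to $[0,\infty)^n$. On each bounded set, $|R_k|\ge c|B_k|$ for some $c>0$, as is the case for \eqref{glauber}. The $B_k$ have no common zero in $\mathcal C\setminus(0,\infty)^n$.
\item[(b)] The hypotheses of Theorem \ref{ideal} hold, the $\kappa_k$ are constant, and \eqref{MA} is complex balanced. That is, at some positive state the inflow and outflow of each complex agree.
\end{enumerate}
Then $\mathcal C$ contains a positive equilibrium $u^\infty$, and there are $C,\omega>0$ with
\[
\|u(t)-u^\infty\|_\infty\le Ce^{-\omega t}\qquad\text{for all }t\ge0.
\]
\end{thm}

In case (b), boundary equilibria are allowed.

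\begin{proof}
In case (a), let $u^\infty$ minimize $\sum_iE_i$ on $\mathcal C$. It is positive because $\mu_i(0+)=-\infty$, and so $\mu(u^\infty)\perp\Sigma$. On bounded sets $|\nu_k\cdot\mu|\ge c|B_k|$. Along the solution this gives
\begin{equation}\label{diss}
-\mu(u)\cdot f\ge c\sum_kB_k(u)^2.
\end{equation}
In case (b), $\mathcal C$ contains a positive complex balanced state $u^\infty$ \cite{HJ}. Here we put $\mu_i(s)=\log(s/u_i^\infty)$, $E_i'=\mu_i$ and $B_k=e^{\lambda y_k\cdot\mu}-e^{\lambda y_k'\cdot\mu}$. Complex balance gives
\[
-\mu\cdot f=\sum_k\kappa_k(u^\infty)^{\lambda y_k}\,\Theta\big(e^{\lambda y_k\cdot\mu},e^{\lambda y_k'\cdot\mu}\big),\qquad
\Theta(s,s')=s\log\frac s{s'}-s+s'.
\]
Since $\Theta(s,s')\ge(\sqrt s-\sqrt{s'})^2$, inequality \eqref{diss} holds again.

A positive zero $v\in\mathcal C$ of $B=(B_k)$ satisfies $\mu(v)\perp\Sigma$. Then $(\mu(v)-\mu(u^\infty))\cdot(v-u^\infty)=0$, so $v=u^\infty$. Similarly, $DB(u^\infty)$ is injective on $\Sigma$, since $D\mu(u^\infty)$ is positive definite. The closure of $\{\bar u(t):t\ge0\}$ is compact. It contains no boundary zero of $B$, by assumption in case (a) and by the lower bound of Theorem \ref{ideal} in case (b). Therefore
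\[
|\bar u(t)-u^\infty|\le C|B(\bar u(t))|.
\]
The map $B$ is Lipschitz on bounded sets. With \eqref{poinc}, we obtain
\[
\|u-u^\infty\|_2^2\le C\Big(\sum_i\mathfrak a_i(u_i,u_i)+\|B(u)\|_2^2\Big).
\]
On the range of the solution, $\phi_i'$ and $\mu_i'$ have positive lower bounds, and the relative free energy
\[
H=\mathcal F(u)-\mathcal F(u^\infty)-\int_X\mu(u^\infty)\cdot(u-u^\infty)
\]
is comparable to $\|u-u^\infty\|_2^2$. Now \eqref{energy} and \eqref{diss} give $\dot H\le-cH$, and hence exponential decay in $L^2$. Finally, \eqref{smooth} for $u_i-u_i^\infty$ yields
\[
\|u(t)-u^\infty\|_\infty\le C\tau^{-D/4}e^{-ct/2}+C\tau\qquad(0<\tau\le1\le t).
\]
Choose $\tau=e^{-ct/D}$.
\end{proof}

\section{Onsager modeling, resonance and concluding remarks}\label{s5}

\subsection{The gradient structure}

At positive densities, \eqref{sign} and continuity allow us to write $R_k=-L_k\,\nu_k\cdot\mu$ with $L_k(t,x,u)\ge0$. Let $\mathfrak a_i^u$ arise from $\mathfrak a_i$ by multiplying $\varkappa$ by $\phi_i'(u_i)/\mu_i'(u_i)$, and each transmission coefficient by the quotient of the corresponding jumps of $\phi_i(u_i)$ and $\mu_i(u_i)$. Then \eqref{ACP} is the Onsager system $\dot u=\partial_\zeta\Psi^*(u,-\mathrm D\mathcal F(u))$ in the sense of \cite{GM,Mi}, with
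\[
2\Psi^*(u,\zeta)=\sum_i\mathfrak a_i^u(\zeta_i,\zeta_i)+\sum_k\int_XL_k\,(\nu_k\cdot\zeta)^2.
\]
Conversely, \eqref{sign} holds whenever the reaction part of a dual dissipation potential is a sum of differentiable convex functions of the $\nu_k\cdot\zeta$, each minimal at zero.

\subsection{Blow-up at resonance}

Condition \eqref{NR} cannot be dropped from Theorem \ref{main}. We follow the strategy of Pierre and Schmitt \cite{PS}, who prescribe the solution and then determine the reactions.

\begin{prop}
Let $X=\{|x|<2\}\subset\R^3$, $n=2$, $\varkappa=I$, $\phi_i(s)=s$, $d_1=\frac1{20}$ and $d_2=1$. Let $\mu_1(s)=\mu_2(s)=\log s+(1+s)^p$ with $p>0$ sufficiently small. There are two reactions, with rates depending on $(t,x,u)$ and satisfying Assumption \ref{A2}, and a solution with smooth positive data that blows up at $t=1$.
\end{prop}

\begin{proof}
Let $\tau=1-t$ and $\varrho=\tau+|x|^2$, and put
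\[
W=\varrho^{3/4}-3\tau\varrho^{-1/4},\qquad\zeta_0=\Delta W,\qquad\zeta_1=\dot W-\varrho^{-1/4}.
\]
Direct differentiation gives
\[
-\tfrac32\le\varrho^{5/4}\Delta\varrho^{-1/4}\le-\tfrac14,\qquad
\tfrac{15}4\le\varrho^{1/4}\zeta_0\le9,\qquad
\tfrac12\le\varrho^{1/4}\zeta_1\le\tfrac54.
\]
Define $U_1,U_2$ by $U_1+U_2=\zeta_0$ and $d_1U_1+d_2U_2=\zeta_1$. Both are comparable to $\varrho^{-1/4}$. By homogeneity, $|\dot U_i-d_i\Delta U_i|\le C\varrho^{-5/4}$. Moreover,
\[
\sum_i(\dot U_i-d_i\Delta U_i)=\Delta\varrho^{-1/4}\le-\tfrac14\varrho^{-5/4}.
\]
Take $0\le\chi\in C_c^\infty(X)$ with $\chi=1$ for $|x|\le1$. Set $u_i=\chi U_i+L(2-t)$ and $F_i=\dot u_i-d_i\Delta u_i$. There is $C_0$ such that for all large $L$,
\[
u_i\ge L,\qquad C_0^{-1}\le u_1/u_2\le C_0,\qquad|F_1|+|F_2|\le-C_0(F_1+F_2).
\]
Fix an integer $N\ge2$ with $2N-1\ge C_0$, and let $\nu_1=(-N,N-1)$ and $\nu_2=(N-1,-N)$. Then $F=r_1\nu_1+r_2\nu_2$ with $0\le r_k\le Cu_1^5$.

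Let $\omega\colon[0,\infty)^2\to[0,1]$ be Lipschitz, equal to one on $\{v_i\ge L,\ C_0^{-1}\le v_1/v_2\le C_0\}$, and supported in $\{v_i\ge L/2,\ (2C_0)^{-1}\le v_1/v_2\le2C_0\}$. If $(2C_0)^p<N/(N-1)$ and $L$ is large, then $\nu_k\cdot\mu(v)<0$ on this support for $k=1,2$. So the rates
\[
R_k(t,x,v)=\frac{r_k(t,x)}{u_1(t,x)^5}\,v_1^5\,\omega(v),
\]
extended by zero for $t\ge1$, satisfy Assumption \ref{A2}. The function $u$ solves the resulting system with no-flux conditions, and $u_i(t,0)\to\infty$ as $t\to1$.
\end{proof}

\subsection{Extensions and further remarks}

\begin{remark}
Theorem \ref{main} extends to driven systems. Replace the inequality in \eqref{sign} by $R_k(\nu_k\cdot\mu-\pi_k)\le0$ with bounded forces $\pi_k(t,x)$, and assume that some positive vector is orthogonal to all $\nu_k$. Conservation of mass then replaces \eqref{energy} as the source of the $L^1$-bound. The rest of the proof is unchanged, because $\pi_k/M\to0$.
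\end{remark}

\begin{remark}
In Theorem \ref{ideal}, weak reversibility was used only to find, for each reaction that increases $\hat g\cdot y$, a reaction that decreases it and starts from a larger value of $\hat g\cdot y$. This is the defining property of endotactic networks \cite{CNP}, so the theorem holds for all of them.
\end{remark}

\begin{remark}
Lemma \ref{ell}(2) uses that all species share the tensor $\varkappa$. Diffusion coefficients that depend on the other unknowns, and reactions between traces from different parts of $X$, are allowed for the scalar model in \cite{Di} but are not covered here.
\end{remark}

\end{document}
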